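# Multi-Source Shortest Paths in Digraphs at the Cost of One Rectangular Product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elkin and Trehan computed reachability from $n^\sigma$ sources in a digraph in time $\tilde O(n^{1+2\omega(\sigma)/3})$. Kogan and Parter, and Saha, Xu and Ye, reduced this to the cost of one rectangular Boolean matrix product. We extend their result from reachability to distances. In every digraph with nonnegative weights, exact distances from $n^\sigma$ sources cost no more, in the exponent, than one $n^\sigma\times n\times n$ min-plus product. This answers a question of Saha, Xu and Ye, and gives exact distances from $n^{1/4}$ sources in unweighted digraphs in time $n^{2+o(1)}$. We also compute $(1+\varepsilon)$-approximate distances in general weighted digraphs in time $n^{\omega(\sigma)+o(1)}$ for all $\sigma\le 3/5$. All algorithms are deterministic.

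## 1. Introduction

Let $G=(V,E,w)$ be a digraph with $n\ge2$ vertices and nonnegative weights. Let $S$ be a set of at most $n^\sigma$ sources, where $\sigma\in[0,1]$ is fixed. The *multi-source shortest paths* problem (MSSP) asks for the distance $d(s,v)$ for all $s\in S$ and $v\in V$.

Write $\omega(a,b,c)$ for the exponent of $n^a\times n^b\times n^c$ matrix multiplication in characteristic zero. Put $\omega(x)=\omega(x,1,1)$ and $\omega=\omega(1)$. Numerical values below use the recent bounds $\omega\le 9/4$ [O] and [U]

$$\omega(x)=2\ \ (x\le\tfrac12),\qquad \omega(x)\le 1+x+\tfrac1{4x}\ \ (x\ge\tfrac12).\tag{1}$$

Our reductions do not depend on these bounds.

The *min-plus product* is $(L\star A)[i,v]=\min_u(L[i,u]+A[u,v])$. The *min-product* of a real matrix $L$ and a Boolean matrix $A$ has entries $\min\{L[i,u]:A[u,v]=1\}$.

### Previous results

**Reachability.** Elkin and Trehan [ET] gave a randomized algorithm with time $\tilde O(n^{1+2\omega(\sigma)/3})$. Kogan and Parter [KP] and Saha, Xu and Ye [SXY] improved this to $n^{\omega(\sigma)+o(1)}$. A smaller exponent would improve rectangular Boolean matrix multiplication.

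**Exact distances.** For dense unweighted digraphs, the known options are $O(n^{2+\sigma})$ time by repeated search, or algorithms that spend at least $n^\omega$ time however small $S$ is [Z, GV]. For real weights, the options are repeated Dijkstra or the recent truly subcubic all-pairs algorithms [AV, BZ].

Saha, Xu and Ye [SXY] achieved $n^{\omega(\sigma)+o(1)}$ randomized time for unweighted *undirected* graphs. They also reduced MSSP in unweighted *acyclic* digraphs to an $n^\sigma\times n\times n$ min-product with entries at most $n$. Their first open question asks whether this extends to all digraphs, and whether directed MSSP is equivalent to some matrix product.

**Approximate distances.** Time $n^{\omega(\sigma)+o(1)}$ is known for undirected graphs [EN]. For digraphs of treewidth $n^\rho$, [ET] obtain the exponent $\max\{\omega(\sigma),\omega\rho+1-\rho\}$. For general digraphs, the best stated exponent we know is $\min\{2+\sigma,\omega\}$, using [Z]. Combining DAG projections [HJS2] with a min-product algorithm for DAGs, as in [SXY], would also give the exponent $\nu(\sigma)$ defined below.

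### New results

Set $w(u,v)=\infty$ for non-edges, and let $w[X,X]$ be the weight matrix of $G[X]$.

**Theorem 1.** *Fix $\mu\ge2$. Suppose that, for every $X\subseteq V$, the min-plus product of a $\lceil |X|^\sigma\rceil\times|X|$ matrix with $w[X,X]$ can be computed in time $O(|X|^\mu)$. Then, by a deterministic reduction, MSSP in $G$ can be solved in time*

* *$n^{\mu+o(1)}$ for arbitrary nonnegative real weights;*
* *$n^\mu\log^{O(1)}(n+W)$ for weights in $\{0,\dots,W\}$. In this case only left factors with entries in $\{0,\dots,nW\}\cup\{\infty\}$ are needed.*

For $W=0$ the products are Boolean, and we recover the reachability bound of [KP, SXY] for every $\sigma$. For unit weights they are min-products, so the bound of [SXY] for acyclic digraphs extends to all digraphs.

**Corollary 2.**

*(a) MSSP with nonnegative real weights has the same exponent as the $n^\sigma\times n\times n$ min-plus product. For every $\sigma>0$ it can be solved in time $O(n^{2+0.993\sigma})$.*

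*(b) Suppose each vertex has $O(1)$ distinct weights on its outgoing edges, as in unweighted or node-weighted digraphs. Then MSSP can be solved in time $n^{\nu(\sigma)+o(1)}$, where*
$$\nu(\sigma)=\min_{0\le\gamma\le1}\max\{\omega(\sigma+\gamma),\,2+\sigma-\gamma\}.$$
*By (1), this is $n^{2+o(1)}$ for $\sigma\le1/4$.*

*(c) For $\sigma\le1/2$, MSSP in unweighted digraphs has the same exponent as the $n^\sigma\times n\times n$ min-product.*

**Theorem 3.** *Let the weights lie in $\{0\}\cup[1,n^{O(1)}]$, and let $n^{-o(1)}\le\varepsilon\le1$. Then $(1+\varepsilon)$-approximate MSSP can be solved deterministically in time $n^{\psi(\sigma)+o(1)}$, where*
$$\psi(\sigma)=\max\Big\{\omega(\sigma),\ \frac{1-\sigma}2+\frac{1+\sigma}2\,\omega\Big\}.$$

Since $\omega\le9/4$, the second term is at most $(13+5\sigma)/8$. Hence $\psi(\sigma)=\omega(\sigma)$ for $\sigma\le3/5$. In this range, approximate distances in arbitrary digraphs are computed as fast as reachability. The older bound $\omega<2.372$ [VXXZ] already gives this for $\sigma\le0.457$.

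Our bound on $\psi$ agrees with (1) up to $\sigma=2/3$. For $2/3<\sigma<1$ we do not match the reachability bound, but we exceed it by less than $0.013$ and stay below $9/4$.

The table compares exponents for dense digraphs, using (1) in both columns.

| Problem | $\sigma$ | Previous | This paper |
|---|---|---|---|
| Exact, unweighted | 1/4 | 2.25 | **2** |
| Exact, unweighted | 1/2 | 2.25 | **2.147** |
| Exact, real weights | 1/2 | 2.5 | **2.497** |
| $(1+\varepsilon)$, weighted | 1/2 | 2.25 (2.147 by the combination above) | **2** |
| $(1+\varepsilon)$, weighted | 2/3 | 2.25 | **2.042** |

### Method and credit

We build one family of vertex sets, of total size $n^{1+o(1)}$, that does not depend on the source. We show that every source can compute exact distances using only $n^{o(1)}$ Bellman–Ford rounds inside each set. This is the main new step. Different sources need the sets in different orders, and a scheduler batches their rounds into matrix products.

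Lemma 4 is a variant of the path covers of Haeupler, Jiang and Saranurak [HJS1] and the padded decompositions of Li [L]. Traversing a hierarchy by distance windows goes back to Thorup [T] and Hagerup [H]. Letting sources wait so that their work can be batched appears in [SXY] for undirected graphs. Lemma 9 is a deterministic version, for dense graphs, of the DAG projection construction of [HJS2]. We prove all these lemmas in full.

**Conventions.** Logarithms are to base 2, and $d_U$ denotes distance in $G[U]$. For real weights, addition, subtraction, comparison and halving take unit time.

## 2. Ordered covers

A list of sets $(C_1,\dots,C_q)$ *covers* a path if the vertex sequence of the path is a concatenation $P_1\cdots P_q$ of possibly empty pieces with $P_i\subseteq C_i$. An *$r$-cover* of $U$ is a list of subsets of $U$, called *clusters*, that covers every path of length at most $r$ in $G[U]$. Replacing a cluster by an $r$-cover of that cluster gives another $r$-cover. Empty sets are always discarded.

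**Lemma 4.** *For $0<\theta\le1$ there is an integer $\lambda=\lambda(n,\theta)=O(\theta^{-1}\log^2n)$ with the following property. Given a nonempty $U\subseteq V$ and $r>0$, one can deterministically compute in time $O(|U|^2)$ an $r$-cover of $U$ such that*

* *the clusters have total size at most $(1+\theta)|U|$;*
* *$d_U(u,v)\le\lambda r$ whenever $u$ and $v$ lie in a common cluster.*

*Proof.* Put $H=\lceil\log_{4/3}n\rceil+1$, $\beta=\theta/(8H)$ and $\lambda=2\lceil\log_{1+\beta}n\rceil+2$.

For a nonempty $R\subseteq U$, pick $c\in R$ and define
$$B_i^+=\{v\in R:d_R(c,v)\le ir\},\qquad B_i^-=\{v\in R:d_R(v,c)\le ir\}.$$
For each sign, take the least $i\ge0$ with $|B^\pm_{i+1}|\le(1+\beta)|B^\pm_i|$. Then $i\le\log_{1+\beta}n$. Write $A^\pm=B_i^\pm$ and $\bar A^\pm=B_{i+1}^\pm$.

A path of length at most $r$ in $G[R]$ stays in $\bar A^+$ from its first visit to $A^+$ onward. It also lies in $\bar A^-$ up to its last visit to $A^-$. So each of the lists
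$$(R\setminus A^+,\ \bar A^+),\qquad(\bar A^-,\ R\setminus A^-),\qquad(R\setminus A^+,\ \bar A^+\cap\bar A^-,\ \bar A^+\setminus A^-)$$
is an $r$-cover of $R$.

A *phase* starts with $R=U$ and repeats the following step.

* If some $A\in\{A^+,A^-\}$ has $|A|\le\frac23|R|$, replace $R$ by the corresponding two-term list. Set $\bar A$ aside and continue with $R\setminus A$.
* Otherwise replace $R$ by the three-term list. Declare its middle set a final cluster, set the other two aside, and end the phase.

Then recurse on every set that was set aside. Any two vertices of a final cluster are joined through $c$ by a walk of length at most $\lambda r$.

Every set that is set aside has size at most $(1+\beta)\frac23|U|\le\frac34|U|$, so the recursion has at most $H$ levels. The three-term list has total size at most
$$|R\setminus A^+|+|\bar A^+|+|\bar A^-\setminus A^-|\le(1+2\beta)|R|.$$
The sets $A$ removed in earlier steps are disjoint from each other and from this $R$. Thus a phase increases the total size by a factor of at most $1+2\beta$, and $(1+2\beta)^H\le e^{\theta/4}\le1+\theta$.

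To implement a step, run the two Dijkstra searches in lockstep, at cost $O(|R|)$ per settled vertex. Stop when one search certifies the first case, or when both have found their sets. The first case costs $O(|R||A|)$ and the second costs $O(|R|^2)$. Hence a phase costs $O(|U|^2)$. The sum of the squared set sizes shrinks by a factor of at most $\frac34(1+2\beta)\le\frac{15}{16}$ per level, so the total time is $O(|U|^2)$. ∎

## 3. A hierarchy shared by all sources

A set $K$ has *spread* at most $\Delta$ if $d(s,v)\le d(s,u)+\Delta$ for every $s\in V$ and all $u,v\in K$ reachable from $s$. This holds if all distances between vertices of $K$ are at most $\Delta$. It also holds if all finite distances in $G$ are at most $\Delta$.

For an integer $\Lambda\ge1$, a *$\Lambda$-hierarchy* is a rooted tree in which each node $t$ carries a nonempty set $U_t\subseteq V$. The root carries $V$. At a leaf, $d(u,v)=0$ for all $u,v\in U_t$. An internal node $t$ has:

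* a *scale* $r_t>0$;
* a nonempty *core* $K_t\subseteq U_t$ of spread at most $\Lambda r_t$;
* a list of *inner children*, whose sets form an $r_t$-cover of $U_t$ of total size at most $2|U_t|$;
* if $K_t\ne U_t$, two *outer children* $t^-$ and $t^+$, each carrying $U_t\setminus K_t$.

The *volume* of the hierarchy is $\sum_t|U_t|$.

**Lemma 5.**

*(a) For weights in $\{0,\dots,W\}$, one can build in time $n^2\log^{O(1)}(n+W)$ a hierarchy in which $\Lambda$, the height, and the volume divided by $n$ are all $\log^{O(1)}(n+W)$.*

*(b) For nonnegative real weights, the same holds with $n^{o(1)}$ in place of $\log^{O(1)}(n+W)$.*

*Proof of (a).* Put $M=n(W+1)$, $h=\lceil\log M\rceil+1$, $\theta=1/h$ and $\Lambda=2\lambda(n,\theta)$. A node at depth $i<h$ gets core $K_t=U_t$, scale $r_t=2^{-i}M/\Lambda$, and the inner children given by Lemma 4.

The root has spread at most $M$. At depth $i\ge1$, all distances within a node's set are at most $2^{-i}M$. This gives the required spread. At depth $h$ these distances are less than 1, hence zero, so those nodes are valid leaves. Each level has total size at most $(1+1/h)^hn\le en$ and takes $O(n^2)$ time to build.

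*Proof of (b).* If all weights are zero, use (a). Otherwise put
$$p=1/\lceil\sqrt{\log n}\,\rceil,\qquad \eta=(p/4)^{1/p},\qquad\theta=p\eta/2,\qquad\lambda=\lambda(n,\theta),\qquad\Lambda=2\lambda.$$
Then $n^p$, $1/\eta$ and $\Lambda$ are $n^{o(1)}$.

The *candidate* scales are the numbers $2^jw(e)$, where $e\in E$, $w(e)>0$, and $j$ is an integer with $|j|\le\lceil\log(4n\lambda)\rceil$. Sort them once, and let $r_{\min}$ be the smallest. They have three properties.

1. Every distance that is at most $\lambda r_{\min}$ is zero.
2. The largest candidate exceeds every finite distance.
3. If $r<r'$ are consecutive candidates, no distance lies in $(2\lambda r,\lambda r']$.

The first two are immediate. For the third, suppose a distance $x$ lies in that interval. The heaviest edge $e$ of a corresponding shortest path satisfies $x/n\le w(e)\le x$. So some candidate $2^jw(e)$ lies in $[x/(2\lambda),x/\lambda)\subseteq(r,r')$, a contradiction.

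We now build a node $t$ with set $U$. If $|U|=1$, it is a leaf. Otherwise call a candidate $r$ *coarse* if $r\ne r_{\min}$ and the $r$-cover of $U$ returned by Lemma 4 has a cluster of size greater than $(1-\eta)|U|$.

* If the largest candidate is not coarse, take it as $r_t$ and put $K_t=U$. Property 2 bounds the spread.
* Otherwise, binary search finds consecutive candidates $r<r'$ such that $r'$ is coarse and $r$ is not. This needs no monotonicity. Put $r_t=r$, and let $K_t$ be a cluster of the $r'$-cover of size greater than $(1-\eta)|U|$. Distances within $K_t$ are at most $\lambda r'$, hence at most $\Lambda r$ by Property 3.

The inner children are the clusters of the $r_t$-cover. If $r_t=r_{\min}$, make them leaves, as Property 1 permits. Build all other children recursively.

Each recursively built child has size at most $(1-\eta)|U|$, so the height is $O(\eta^{-1}\log n)$. The outer children have size less than $\eta|U|$. Summing over the recursively built children $t'$ gives
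$$\sum_{t'}\frac{|U_{t'}|^{1+p}}{|U|^{1+p}}\le(1+\theta)(1-\eta)^p+2\eta^{1+p}\le\Big(1+\frac{p\eta}2\Big)(1-p\eta)+\frac{p\eta}2\le1.$$
Hence the recursively built nodes of any one level have total size at most $n^{1+p}$. The remaining leaves increase the volume by a factor of at most 3. Each internal node takes $O(|U|^2\log n)$ time, so the total time is $n^{2+o(1)}$. ∎

## 4. Exact distances from one source

Fix a hierarchy and a source $s$, and write $\delta(v)=d(s,v)$. We keep labels $\ell(v)$, initially $0$ at $s$ and $\infty$ elsewhere. Edges are accessed only through the operation
$$\mathrm{Relax}(X):\qquad \ell|_X\leftarrow\min\big(\ell|_X,\ \ell|_X\star w[X,X]\big).$$

Each internal node $t$ stores an *anchor* $x_t$. The anchor is initially undefined, is set at most once, and persists between calls. The algorithm is $\mathrm{Run}(\text{root},[0,\infty))$, defined as follows. Calls to absent outer children are skipped.

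**Run$(t,I)$**, where $I=[a,b)$. If $t$ is a leaf, replace all labels in $U_t$ by their minimum. Otherwise:

1. Call $\mathrm{Run}(t^-,I)$, and then $\mathrm{Relax}(U_t)$.
2. If $x_t$ is undefined and $\min_{v\in K_t}\ell(v)<b$, set $x_t$ to this minimum.
3. If $x_t$ is defined, then for $j=0,1,\dots,\Lambda$ let
$$J=I\cap[x_t+jr_t,\ x_t+(j+1)r_t).$$
Whenever $J\neq\emptyset$, call $\mathrm{Sweep}(\text{inner children of }t,\,J)$, and then $\mathrm{Relax}(U_t)$.
4. Call $\mathrm{Run}(t^+,I)$.

**Sweep$((t_1,\dots,t_q),J)$.** If $q=1$, call $\mathrm{Run}(t_1,J)$. Otherwise sweep the first half of the list, call $\mathrm{Relax}(U_{t_1}\cup\dots\cup U_{t_q})$, and sweep the second half.

The next lemma shows that the number of calls grows additively with depth, rather than multiplicatively.

**Lemma 6.** *The intervals passed to Run at any one node are disjoint and arrive in increasing order. A node at depth $i$ is called at most $1+i\Lambda$ times.*

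*Proof.* We use induction from the root. An outer child receives the same intervals as its parent. An inner child receives their nonempty intersections with $\Lambda+1$ fixed consecutive intervals, in order, starting from the call in which the anchor is set. Each of the $\Lambda$ interior endpoints of these fixed intervals splits at most one interval of the parent. ∎

Labels never increase, and always $\ell(v)\ge\delta(v)$. Call $v$ *correct* if $\ell(v)=\delta(v)$. An *$I$-path* is a subpath of a shortest path from $s$ whose vertices all have $\delta$-values in $I$.

**Lemma 7.** *Let $P$ be an $I$-path inside $U_t$. If its first vertex is correct when a call $\mathrm{Run}(t,I)$ begins, then all its vertices are correct when the call ends.*

*Proof.* We use induction from the leaves. At a leaf, all vertices have the same $\delta$-value, so the claim holds. Let $t$ be internal, and assume the claim for its children.

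We first show that Sweep has the analogous property: if its list covers a $J$-path whose first vertex is correct, then it makes the whole path correct. For a list of length one, this is the induction hypothesis. For a longer list, write the path as $P'P''$, with the two pieces covered by the two halves. By induction on the length of the list, sweeping the first half makes $P'$ correct. If both pieces are nonempty, the Relax call then makes the first vertex of $P''$ correct. Sweeping the second half finishes the path.

If $P$ avoids $K_t$, the call to $t^-$ makes it correct. Otherwise let $y$ and $z$ be the first and last vertices of $P$ in $K_t$. The part of $P$ before $y$ lies in $U_t\setminus K_t$. So after Step 1, that part and $y$ itself are correct. Since $\delta(y)<b$, the anchor is defined after Step 2. We claim that
$$x_t\le\delta(y)\le\delta(z)\le x_t+\Lambda r_t.\tag{2}$$

If the anchor was set in this call, then $x_t\le\ell(y)=\delta(y)$. If it was set in an earlier call, with interval $[a',b')$, then Lemma 6 gives $x_t<b'\le a\le\delta(y)$. In either case $x_t$ was a finite label of some $u\in K_t$, so $\delta(u)\le x_t$. The spread bound now gives $\delta(z)\le x_t+\Lambda r_t$. This proves (2).

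By (2), the intervals $J$ of Step 3 cut the part of $P$ from $y$ to $z$ into consecutive pieces. Each piece is a $J$-path of length less than $r_t$, so the inner children cover it. Take the nonempty pieces in order. Sweep makes the current piece correct, and the following $\mathrm{Relax}(U_t)$ makes the next vertex of $P$ correct, if there is one.

Finally, the part of $P$ after $z$ lies in $U_t\setminus K_t$, and Step 4 makes it correct. ∎

Applying Lemma 7 at the root shows that the algorithm computes all distances from $s$.

## 5. Batching the sources

**Lemma 8.** *Let $\mathcal F$ be an indexed family of nonempty subsets of $V$, of total size $Z\ge n$. Consider at most $n^\sigma$ independent processes, each making adaptive queries one at a time. Every query names a member $X\in\mathcal F$, and each process names each member at most $Q$ times.*

*Suppose that up to $\lceil|X|^\sigma\rceil$ queries naming $X$ can be answered together in time $O(|X|^\mu)$, where $\mu\ge2$. Then all queries can be answered in total time $O(QZ^2n^{\mu-2}\log Z)$.*

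*Proof.* Advance every process until it finishes or makes a query. Suppose $a$ processes are unfinished, and $a_X$ of them are waiting on $X$. Choose $X$ maximizing $a_X/|X|$. By averaging, $a_X\ge a|X|/Z$. Answer $\lceil a|X|/Z\rceil$ of these queries, and repeat. They fit in one batch, because
$$a|X|/Z\le n^{\sigma-1}|X|\le|X|^\sigma .$$

Divide the cost of the batch equally among its queries. Each pays
$$O(|X|^{\mu-1}Z/a)\le O(n^{\mu-2}|X|Z/a).$$
Consider the process that finishes $j$-th from last. Whenever it is served, $a\ge j$. The sets named by its queries have total size at most $QZ$. It therefore pays $O(QZ^2n^{\mu-2}/j)$ in total, and summing over $j$ gives the bound. Maintaining the choice of $X$ with a priority queue costs $O(\log Z)$ for each of the at most $nQZ$ queries. ∎

**Proof of Theorem 1.** Build the hierarchy of Lemma 5, with height $h$ and volume $Y$. Let $\mathcal F$ contain, for each internal node $t$, the set $U_t$ and every union occurring in its Sweep recursion. This family does not depend on the source. Its total size satisfies $n\le Z=O(Y\log n)$.

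Run the algorithm of Section 4 for every source, with separate labels and anchors, and treat each Relax call as a query. By Lemma 6, each source relaxes each member of $\mathcal F$ at most $Q=2(1+h\Lambda)$ times. Its other work takes $O(Q\Lambda Y\log n)$ time.

A batch of queries naming $X$ is one min-plus product with right factor $w[X,X]$. Lemmas 5 and 8 now give both running times.

For integer weights, induction shows that the $i$-th vertex to receive a finite label receives one that is at most $(i-1)W$. Labels only decrease afterward, so all finite labels lie in $\{0,\dots,nW\}$. ∎

**Proof of Corollary 2.**

(a) Theorem 1 gives one direction. Conversely, add a constant to the finite entries of both factors to make them nonnegative. Their min-plus product is then the matrix of distances from the first to the last layer of a three-layer digraph.

Real all-pairs shortest paths, and hence the square min-plus product of order $m$, can be computed deterministically in time $O(m^{2.9929729})$ [BZ]. A $\lceil b^\sigma\rceil\times b\times b$ product splits into $O(b^{2-2\sigma})$ square products of order $\lceil b^\sigma\rceil$. So Theorem 1 applies with $\mu=2+0.9929729\,\sigma$.

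(b) Let $c_k(u)$ be the $k$-th distinct weight leaving $u$. Then $L\star w[X,X]$ is the entrywise minimum of $O(1)$ min-products. The $k$-th has left entries $L[i,u]+c_k(u)$, and its Boolean matrix marks the edges $(u,v)$ of weight $c_k(u)$.

We use the standard bucketing algorithm for the min-product (see, e.g., [AFJVX]). Let $L$ be $m\times b$, with $m=\lceil b^\sigma\rceil$. Sort each row and cut it into $g=\lceil b^\gamma\rceil$ buckets of size at most $\lceil b/g\rceil$. Multiply the $mg\times b$ matrix of bucket indicators by the Boolean matrix $A$. For each pair $(i,v)$, this identifies the first bucket of row $i$ that contains some $u$ with $A[u,v]=1$. Scan that bucket.

The time is $b^{\omega(\sigma+\gamma)+o(1)}+O(b^{2+\sigma-\gamma})$. So Theorem 1 applies with every $\mu>\nu(\sigma)$.

(c) One direction follows as in (b). For the other, take an $m\times n\times n$ min-product instance with $m=\lceil n^\sigma\rceil$. Cut each sorted row into $g=\lceil n/m\rceil$ buckets of size at most $m$.

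For each row $i$, create a directed path $p_{i,1}\to\dots\to p_{i,g}$. Add an edge $p_{i,j}\to u$ for each $u$ in bucket $j$ of row $i$. Add an edge $u\to v'$ whenever $A[u,v]=1$. This unweighted digraph has $O(n)$ vertices.

The distance from $p_{i,1}$ to $v'$ is $j+1$, where $j$ is the first bucket of row $i$ containing some $u$ with $A[u,v]=1$. It is infinite if there is no such bucket. After one MSSP computation, scanning the buckets takes $O(m^2n)=O(n^2)$ time. ∎

## 6. Approximate distances

We now prove Theorem 3. It suffices to obtain stretch $1+O(\varepsilon)$ for sufficiently small $\varepsilon$.

First replace every zero weight by $\varepsilon/n$. Positive distances grow by a factor of at most $1+\varepsilon$. Zero distances become at most $\varepsilon$, so they can be recognized from estimates below 1. After rescaling, we may assume that all weights lie in $[1,W]$ with $W=n^{O(1)}$.

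### Reduction to acyclic graphs

**Lemma 9.** *In time $n^{2+o(1)}$ one can compute a sequence $\Sigma$ of $n^{1+o(1)}$ vertices and a matrix $w'$ with the following properties.*

* *We have $d\le w'\le w$ and $w'(v,v)=0$. All finite entries of $w'$ lie in $\{0\}\cup[1,nW]$.*
* *For every path $P$ from $u$ to $v$, some subsequence of $\Sigma$ from $u$ to $v$ has $w'$-length at most $(1+2\varepsilon)w(P)$.*

*Proof.* Start with $w'=w$ and a zero diagonal. Put
$$\lambda=\lambda(n,1),\qquad k=\lceil2\lambda/\varepsilon\rceil+1,\qquad\mathcal D=\{1,2,4,\dots,2^{\lceil\log (nW)\rceil}\}.$$
Let $\Gamma=2k|\mathcal D|$ and $g=2^{\sqrt{\log n\log\Gamma}}$. Both are $n^{o(1)}$.

We define $\Sigma(U)$ recursively and output $\Sigma(V)$. The sequence $\Sigma(U)$ begins with three copies of a list of $U$. Then, for each $D\in\mathcal D$:

1. Compute an $r$-cover of $U$ by Lemma 4, with $\theta=1$ and $r=\varepsilon D/(2\lambda)$. Call a cluster *large* if its size exceeds $|U|/g$, and *small* otherwise. There are at most $2g$ large clusters.
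2. In each large cluster, choose a vertex $c$ and run Dijkstra to and from $c$ in $G[U]$. For every $u\in U$, lower $w'(u,c)$ to $d_U(u,c)$ and $w'(c,u)$ to $d_U(c,u)$ where these are smaller.
3. Concatenate the sequences $\Sigma(C)$ of the small clusters in cover order. Append $k$ copies of the result.

We prove the second property for paths in $G[U]$ by induction on $|U|$. A single vertex is trivial. Otherwise choose $D\in\mathcal D$ with $D/2<w(P)\le D$, and consider the cover for this $D$.

Suppose $P$ meets a large cluster, with chosen vertex $c$. Then $u,c,v$ is a subsequence of the three initial copies. Its $w'$-length is at most $w(P)+2\lambda r\le(1+2\varepsilon)w(P)$.

Otherwise, group the vertices of $P$ by the value $\lfloor x/r\rfloor$, where $x$ is the length of the prefix ending at the vertex. This cuts $P$ into at most $k$ pieces of length less than $r$. Each piece is covered by the small clusters. Assign the pieces to successive copies from Step 3, and apply the induction hypothesis inside each cluster. Each connecting edge has $w'$-length at most its weight, so the property follows.

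The recursion has depth at most $\log_gn$. Counted with repetitions, the sets at depth $i$ have total size at most $\Gamma^in$. Since $\Gamma^{\log_gn}=g$, we get $|\Sigma(V)|=O(gn)$. Processing a set $U$ takes $O(g|\mathcal D||U|^2)$ time, so the total is $n^{2+o(1)}$. ∎

Form a DAG on the positions of $\Sigma$, giving the edge $i\to j$ weight $w'(\Sigma_i,\Sigma_j)$ for $i<j$. Copies of the same vertex are joined by edges of weight zero. So the distance from the first copy of $u$ to the last copy of $v$ lies between $d(u,v)$ and $(1+2\varepsilon)d(u,v)$.

This DAG has $n^{1+o(1)}$ vertices. The next lemma therefore completes the proof of Theorem 3.

### Acyclic graphs

**Lemma 10.** *In a DAG with weights in $\{0\}\cup[1,n^{O(1)}]$, distances from $n^\sigma$ sources can be approximated within a factor $1+O(\varepsilon)$ in time $n^{\psi(\sigma)+o(1)}$.*

*Proof.* We use the following observation. Suppose the finite entries of an $a\times b$ matrix $L$ take at most $y$ values, and those of a $b\times b$ matrix $A$ take at most $z$ values. Then $L\star A$ can be read off from $z$ Boolean products of shape $ay\times b\times b$. To do so, stack the indicator matrices of the values of $L$, and multiply by the indicator matrix of each value of $A$.

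Pad $n$ to a power of two and number the vertices in topological order. Put $h=\lfloor\frac{1-\sigma}2\log n\rfloor$. Consider the binary tree of dyadic intervals of vertices, down to depth $h$.

*Preparing the leaves.* Inside each leaf, compute approximate all-pairs distances by repeated squaring, as in [Z]. Start from the weight matrix with zero diagonal and square it $\log n$ times. Before each squaring, round the positive entries up to powers of $1+\varepsilon/\log n$. The stretch is at most $e^\varepsilon$, and each factor has $n^{o(1)}$ distinct values. All leaves together take time
$$2^h(n/2^h)^{\omega}\,n^{o(1)}=n^{\frac{1-\sigma}2+\frac{1+\sigma}2\omega+o(1)}.$$

Let $A$ consist of these estimates inside the leaves and the original weights elsewhere. Round its positive entries up to powers of $1+\varepsilon$. Then $A$ has $n^{o(1)}$ distinct values.

*Propagating the labels.* Initialize an $S\times V$ matrix $L$ with $L[s,s]=0$ and $\infty$ elsewhere. Visit the tree nodes in in-order. At an interval $X$ of depth $j$, put
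$$\varepsilon_j=\frac{\varepsilon}{2^j(h+1)}.$$
Obtain $\tilde L$ from $L[S,X]$ by rounding positive entries up to powers of $1+\varepsilon_j$. Then update
$$L[S,X]\leftarrow\min\big(L[S,X],\ \tilde L\star A[X,X]\big).$$

*Stretch.* Labels never fall below true distances. A shortest path visits the leaves in increasing order. Replace its part inside each leaf by a single entry of $A$. The resulting path has $A$-length at most $1+O(\varepsilon)$ times the distance.

Assign each edge of this path to the smallest tree interval containing both its ends. An edge between two leaves is assigned to their lowest common ancestor, which lies strictly between them in in-order. So the edges are assigned to distinct nodes, and these nodes are visited in path order. By induction along the path, rounding the labels loses a total factor of at most
$$\prod_{j=0}^h(1+\varepsilon_j)^{2^j}\le e^\varepsilon .$$

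*Time.* Every finite label is at most $e^\varepsilon2^{h+1}$ times the largest finite entry of $A$. Hence finite labels lie in $\{0\}\cup[1,n^{O(1)}]$. At depth $j$, the matrix $\tilde L$ therefore has $O(\varepsilon_j^{-1}\log n)=2^jn^{o(1)}$ distinct values.

Write $2^j=n^\kappa$, so that $0\le\kappa\le\frac{1-\sigma}2$. By the observation, depth $j$ needs $n^{\kappa+o(1)}$ Boolean products of shape $n^{\sigma+\kappa}\times n^{1-\kappa}\times n^{1-\kappa}$. Its exponent is
$$f(\kappa)=\kappa+\omega(\sigma+\kappa,\,1-\kappa,\,1-\kappa).$$
The function $\omega(\cdot,\cdot,\cdot)$ is homogeneous, and it is subadditive by taking tensor products. So it is convex, and so is $f$. Hence
$$f(\kappa)\le\max\Big\{f(0),\ f\Big(\frac{1-\sigma}2\Big)\Big\}=\psi(\sigma).$$

The bound is uniform in $\kappa$. Indeed, for any constant $\xi>0$, rounding $\kappa$ down to a multiple of $\xi$ leaves finitely many matrix shapes and loses only a factor $n^{O(\xi)}$. Summing over the $O(\log n)$ depths proves the lemma. ∎

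It remains open whether the second term of $\psi(\sigma)$ can be removed for all $\sigma$.
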